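\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Quantum illumination with limited quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A radar sends $N$ photons, on average, toward a weak reflector that may be hidden in bright thermal noise, and it stores an idler of $Q$ qubits. Its error probability is bounded for every transmitter state, Gaussian or not, and every number of modes. In the bright-noise limit the error exponent cannot exceed that of a laser with $N+3Q/8$ photons, so any quantum advantage requires a memory proportional to the transmitted photon number. For each gain between 0 and 6\,dB the least memory is determined to within a factor of $4/3$, and to within one nat per photon. A laser operated alongside a downconverter is optimal to this accuracy. Coming within a fraction $\epsilon$ of the 6\,dB limit takes $2\log_2(1/\epsilon)+O(1)$ qubits per photon. For asymmetric detection the trade-off between photons and entanglement is found exactly, at every reflectivity and noise level.
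\end{abstract}

\maketitle

Quantum illumination \cite{Lloyd} uses entanglement to detect a target through a channel that destroys entanglement. Tan \emph{et al.}\ \cite{Tan} showed that, in a bright thermal background, a low-brightness spontaneous parametric downconversion (SPDC) source has four times the error exponent of a laser of the same energy. They also showed that it has at least twice the exponent of any classical-state transmitter. Receivers that realize this 6\,dB gain have since been designed \cite{SFG,CtoD}. Bradshaw \emph{et al.}\ \cite{Bradshaw} found SPDC to be the best two-mode probe at vanishing reflectivity, and Nair and Gu \cite{NairGu} proved that no multimode probe gains more than 6\,dB. For asymmetric detection, De Palma and Borregaard \cite{DPB} proved that SPDC is optimal when the quantum memory is unlimited, and that coherent states are optimal when there is none.

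These results do not say how much memory a given gain requires, although idler storage is a principal obstacle to quantum radar \cite{Story,Bell}. The SPDC system stores millions of modes in order to learn one bit, and the Nair--Gu bound leaves open whether a non-Gaussian probe could do as well with a few qubits. Storage loss has been analyzed for specific sources \cite{Karsa}, and limited entanglement has been studied in communication \cite{Shor}, but we know of no general trade-off between memory size and detection performance. In this Letter we will derive one. We will prove a nonasymptotic error-probability bound that depends on both energy and entanglement. For any fixed entanglement per photon its exponent is smaller than that of Nair and Gu once the background is bright enough. It shows that SPDC keeps its full 6\,dB lead over \emph{every} transmitter whose memory is sublinear in its photon number. We will also exhibit a Gaussian transmitter that matches the bound's exponent using at most one third more entanglement, and we will solve the asymmetric problem exactly.

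We adopt the channel model of \cite{Tan}. There are $M$ signal modes, with annihilation operators $\hat a_m$, and an idler $I$ that is stored without noise. Under hypothesis $H_0$ (no target) each return mode is thermal with average photon number $N_B$. Under hypothesis $H_1$ the $m$th return mode is $\sqrt{\kappa}\,\hat a_m+\sqrt{1-\kappa}\,\hat a_{B_m}$, where $0<\kappa<1$ and $\hat a_{B_m}$ is thermal with average photon number $N_B/(1-\kappa)$. The hypotheses are equally likely, and $\Pr(e)$ denotes the error probability of the best joint measurement on the return $R$ and the idler. We write
\begin{equation}
x\equiv\frac{\kappa}{N_B},\qquad t\equiv\frac{\kappa}{N_B+1},\qquad
\xi_0\equiv\frac{\kappa N}{4N_B},
\end{equation}
so that $\xi_0$ is the error exponent of an $N$-photon laser pulse when $N_B\gg1$.

Call a signal-idler state an $(N,E)$ probe if it is a mixture of pure states whose total signal photon numbers average to at most $N$, and whose idler entropies average to at most $E$ nats. Neither $M$ nor the idler's dimension is restricted. Classical-state transmitters have $E=0$, and so does every transmitter without an idler. An idler made of $Q$ qubits and an arbitrarily large classical register allows us to take $E=Q\ln2$.

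Two functions of a gain $A$ will govern our results. Put $A=(1+y)^2$, with $-1<y<1$, and define
\begin{equation}
b(A)\equiv(1+y)^2\phi(y),\qquad \phi(y)\equiv\frac{\artanh y}{y}.
\label{b}
\end{equation}
For $1<A<4$ define also
\begin{equation}
s(A)\equiv\frac{g(N_S)}{N_S},\qquad N_S=\frac{(1-y)^2}{4y},
\label{s}
\end{equation}
where $g(n)=(n+1)\ln(n+1)-n\ln n$ is the entropy of the thermal state $\hat\tau_n$ with $n$ photons on average. From these we form
\begin{align}
c_-(A)&\equiv\min_{A\le A'<4}\frac{A-1}{A'-1}\,b(A'),\label{cminus}\\
c_+(A)&\equiv\min_{A\le A'<4}\frac{A-1}{A'-1}\,s(A'),\label{cplus}
\end{align}
for $1<A<4$, and we set $c_\pm(A)=0$ for $A\le1$.

The Taylor coefficients of $\phi$ are non-negative, so $db/dA=\phi+(1+y)\phi'/2$ increases for $y\ge0$. Thus $b$ is convex on $[1,4)$, where it rises from 1 to infinity. It follows that $c_-$ runs along the tangent from the point $(1,0)$ to the graph of $b$, and coincides with $b$ thereafter. Hence $c_-$ is convex, $c_-\le b$ on $(0,4)$, and the restriction of $c_-$ to $[1,4)$ has a concave increasing inverse $A_*:[0,\infty)\to[1,4)$.

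Our main result is that, whenever $N_B>\kappa$, \emph{every} $(N,E)$ probe satisfies
\begin{equation}
\Pr(e)\ge\frac14\erfc\!\left(\sqrt{\frac{A_*(E/N)\,\xi_0}{1-x+x\ln x}}\,\right).
\label{main}
\end{equation}
To say how tight this is, define the gain of a family of probes to be the lower limit of $-\ln[\Pr(e)]/\xi_0$ as first $N\to\infty$ and then $N_B\to\infty$. Let $c(A)$ be the infimum of the ratios $E/N$ at which gain $A$ is attainable. We will show that
\begin{equation}
c_-\le c\le c_+\le\min\!\left(\tfrac43\,c_-,\;c_-+1\right)
\label{sandwich}
\end{equation}
throughout $1<A<4$, and that the same holds when the cost is measured by $Q\ln2/N$. The first inequality is immediate from \eqref{main}, because $-\ln\erfc\sqrt\xi\sim\xi$ as $\xi\to\infty$. We will establish the other two before proving \eqref{main}.

Consider a transmitter that sends the signal beams of $M$ SPDC mode pairs, each of brightness $N_S$, together with a laser pulse of $N_L$ photons in a further mode. Let $y$ and $A'=(1+y)^2=4y(N_S+1)$ correspond to $N_S$ through \eqref{s}. Following the correlation-to-displacement approach of Shi, Zhang and Zhuang \cite{CtoD}, we heterodyne each return mode, and we divide the outcome by $\sqrt{N_B+1}$. For an SPDC mode the result $z$ is a zero-mean complex Gaussian variable, with variance 1 under $H_0$ and $V=1+tN_S$ under $H_1$. Given $z$, the idler is in the state $\hat\tau_{N_S}$ under $H_0$. Under $H_1$ it is in the state $\hat\tau_{n}$, with $n=N_S(1-t)/V\le N_S$, displaced by $\beta=\bar z\sqrt{tN_S(N_S+1)}/V$.

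The square root of $\hat\tau_n$ is proportional to $\hat\tau_{\tilde n}$, where $2\tilde n+1=(\sqrt{n+1}+\sqrt n)^2$, and this quantity is at most $1/y$ for $n\le N_S$. The overlap of $\hat\tau_{n_1}$ with a displaced $\hat\tau_{n_2}$ depends on the displacement through the factor $\exp[-|\beta|^2/(n_1+n_2+1)]$. The Bhattacharyya coefficient $\tr(\sqrt{\hat\rho}\sqrt{\hat\rho'})$ of the two idler states is therefore at most $e^{-y|\beta|^2}=e^{-k|z|^2}$, with $k=tN_SA'/4V^2$. That of the outcome and idler together is at most
\begin{equation}
\int\!\frac{d^2z}{\pi\sqrt V}\,e^{-[(1+1/V)/2+k]|z|^2}\le\frac1{1+k\sqrt V}.
\end{equation}
The laser mode contributes a factor $e^{-tN_L/4}$, so the quantum Chernoff bound \cite{Chernoff} gives
\begin{equation}
\Pr(e)\le\frac12\,e^{-tN_L/4}\left(1+\frac{tN_SA'}{4V^{3/2}}\right)^{-M}.
\label{upper}
\end{equation}
Assign a fraction $f=(A-1)/(A'-1)$ of the $N$ photons to the downconverter. Because $V\to1$ and $t/x\to1$ as $N_B\to\infty$, the gain is at least $1-f+fA'=A$. The entanglement is $Mg(N_S)=fNs(A')$, and so $c\le c_+$.

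This idler can be held in qubits by Schumacher compression \cite{Schumacher}. Fix $\delta>0$ and project the source state onto at most $K=\lfloor(1+\delta)MN_S\rfloor$ photon pairs. The average photon number does not increase, and the idler's dimension becomes $\binom{M+K}{K}\le\exp[Mg((1+\delta)N_S)]$. The number of pairs is a sum of $M$ independent geometric variables, so the state moves by at most $e^{-\theta M}$ in trace distance, where $\theta>0$ depends only on $N_S$ and $\delta$. For small $t$ this is negligible beside the right side of \eqref{upper}. Letting $\delta\to0$ recovers the cost $c_+$.

To compare $c_+$ with $c_-$, note that \eqref{b} and \eqref{s} give $b=(N_S+1)\ln(1+1/N_S)$, whence
\begin{equation}
s=\frac{b}{N_S+1}+\frac{\ln(1+N_S)}{N_S}\le\frac{4y\,b}{(1+y)^2}+1.
\end{equation}
So $s\le b+1$. Moreover $b\ge(1+y)^2$, which yields
\begin{equation}
\frac sb\le\frac{4y+1}{(1+y)^2}=\frac43-\frac{(2y-1)^2}{3(1+y)^2}.
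\end{equation}
Inserting these two estimates in \eqref{cplus} proves the last inequality in \eqref{sandwich}.

We now turn to \eqref{main}, beginning with some reductions. The function $NA_*(E/N)$, taken to be zero at $N=0$, is continuous, jointly concave, and nondecreasing in $N$ and $E$. The function $\erfc\sqrt\xi$ is convex and decreasing, and $\Pr(e)$ is concave in the probe state. It therefore suffices to treat a pure probe $|\psi\rangle$ with finite $N$ and $E$. By truncating first its Schmidt decomposition and then its photon number, we approximate it in trace norm while $N$ and $E$ converge. Thus we may assume that its photon number is bounded and that its idler state $\hat\rho_I$ is an invertible finite matrix. Finally we replace it by
\begin{equation}
\sum_l|\psi_l\rangle\langle\psi_l|\equiv
(1-\varepsilon)|\psi\rangle\langle\psi|+\varepsilon|0\rangle\langle0|\otimes\hat\rho_I,
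\label{reg}
\end{equation}
a finite sum over unnormalized vectors, and let $\varepsilon\to0$ at the end. This state has at most $N$ signal photons on average, and its idler entropy is at most $E$.

Next we replace the channel by a more informative one. Suppose that the signal suffers pure loss with transmissivity $\eta$, that it is heterodyned with outcome $z\in\mathbb C^M$, and that the coherent state $|\sqrt{N_B}\,z\rangle$ is then prepared. A coherent-state input emerges with its amplitude multiplied by $\sqrt{\eta N_B}$ and with $N_B$ thermal photons in each mode. A channel is determined by its action on coherent states, so $\eta=0$ reproduces $H_0$ and $\eta=x$ reproduces $H_1$. Giving the receiver $z$ itself can only help.

Let $d\gamma=\pi^{-M}e^{-|z|^2}d^{2M}z$, and let $\sigma_\eta(z)\,d\gamma$ be the unnormalized idler state that accompanies outcome $z$. Without loss,
\begin{equation}
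\sigma_1=\sum_l f_l^{\vphantom\dagger}f_l^\dagger,\qquad
f_l(z)\equiv\langle0|e^{\sum_m\bar z_m\hat a_m}|\psi_l\rangle,
\end{equation}
where each $f_l$ is an idler-valued polynomial in $\bar z$. Loss before heterodyning is equivalent to scaling the outcome by $\sqrt\eta$ and adding Gaussian noise of variance $1-\eta$. That Markov kernel is reversible with respect to $\gamma$, so $\sigma_\eta=T_\eta\sigma_1$, where
\begin{equation}
T_\eta F(z)\equiv\int\!d\gamma(z')\,F\big(\sqrt\eta\,z+\sqrt{1-\eta}\,z'\big).
\end{equation}
This is the Ornstein--Uhlenbeck semigroup \cite{BGL}. With the inner product $\langle F,G\rangle=\int\!d\gamma\,\tr(F^\dagger G)$ it has the form $T_\eta=\eta^{L/2}$, where $L$ is the non-negative self-adjoint operator given by
\begin{equation}
\langle F,LG\rangle=\sum_m\big(\langle\partial_mF,\partial_mG\rangle
+\langle\bar\partial_mF,\bar\partial_mG\rangle\big).
\label{dirichlet}
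\end{equation}
Here $\partial_m=\partial/\partial z_m$ and $\bar\partial_m=\partial/\partial\bar z_m$. By \eqref{reg}, $\sigma_\eta$ is a polynomial in $z$, $\bar z$ and $\sqrt\eta$ that is bounded below by $\varepsilon\hat\rho_I$. Its powers and its logarithm are thus smooth, with derivatives of at most polynomial growth, which justifies the differentiations and the uses of \eqref{dirichlet} below.

We will express energy, entanglement, and error probability in terms of a single set of weights. Let $X_m=T_\eta\bar\partial_m\sigma_1$, so that $\bar\partial_m\sigma_\eta=\sqrt\eta\,X_m$ and $\partial_m\sigma_\eta=\sqrt\eta\,X_m^\dagger$. Write
\begin{equation}
X_m=\alpha_m\sigma_\eta+Y_m,\qquad\tr Y_m=0,
\end{equation}
with scalar $\alpha_m(z)$, and put $p=\tr\sigma_\eta$. In a basis that diagonalizes $\sigma_\eta(z)$, with eigenvalues $\lambda_i$, define
\begin{gather}
w_0\equiv p\sum_m|\alpha_m|^2,\qquad
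w_{ij}\equiv\sum_m\frac{|(Y_m)_{ij}|^2}{\lambda_j},\\
A_{ij}\equiv\frac{4\lambda_j}{(\sqrt{\lambda_i}+\sqrt{\lambda_j})^2}\in(0,4).
\end{gather}
Substituting $y=(\sqrt{\lambda_j}-\sqrt{\lambda_i})/(\sqrt{\lambda_j}+\sqrt{\lambda_i})$ in \eqref{b} gives
\begin{equation}
b(A_{ij})=\lambda_j\frac{\ln\lambda_j-\ln\lambda_i}{\lambda_j-\lambda_i},
\label{bij}
\end{equation}
with difference quotients read as derivatives when $\lambda_i=\lambda_j$. Because $Y_m$ is traceless, any coefficients $h_{ij}$ with $h_{ii}=1$ obey
\begin{equation}
\sum_{m,i,j}\frac{|(X_m)_{ij}|^2}{\lambda_j}\,h_{ij}=w_0+\sum_{i,j}w_{ij}h_{ij}.
\label{split}
\end{equation}
We shall take $h_{ij}$ to be 1, $b(A_{ij})$, and $A_{ij}$ in turn. These choices correspond to the right-logarithmic-derivative, Kubo--Mori, and Wigner--Yanase members of the family of quantum Fisher informations \cite{Petz}. We shall also use the standard formula for the derivative of a matrix function $F$,
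\begin{equation}
[\bar\partial_mF(\sigma_\eta)]_{ij}
=\sqrt\eta\,\frac{F(\lambda_i)-F(\lambda_j)}{\lambda_i-\lambda_j}\,(X_m)_{ij},
\label{DK}
\end{equation}
and its counterpart for $\partial_m$, in which $X_m^\dagger$ replaces $X_m$.

The energy limits the total weight. The block matrix
\begin{equation}
\begin{pmatrix}\sigma_\eta&X_m^\dagger\\X_m&Z_m\end{pmatrix}
\equiv T_\eta\sum_l
\begin{pmatrix}f_l\\\bar\partial_mf_l\end{pmatrix}
\begin{pmatrix}f_l\\\bar\partial_mf_l\end{pmatrix}^{\!\dagger}
\end{equation}
has the indicated off-diagonal entries because $\bar\partial_mf_l^\dagger=0$. It is positive semidefinite, so $X_m\sigma_\eta^{-1}X_m^\dagger\le Z_m$. Now $\bar\partial_mf_l$ is the polynomial that represents $\hat a_m|\psi_l\rangle$, and $T_\eta$ preserves $\gamma$-averages. Hence $\int\!d\gamma\,\tr Z_m=\langle\hat a_m^\dagger\hat a_m\rangle$, and \eqref{split} with $h_{ij}=1$ yields
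\begin{equation}
\int\!d\gamma\,\Big(w_0+\sum_{i,j}w_{ij}\Big)\le N
\quad\mbox{for every }\eta.
\label{energy}
\end{equation}

The entanglement limits the $w_{ij}$ alone, through a matrix version of de Bruijn's identity \cite{Stam}. The average entropy of the idler given $z$ is
\begin{equation}
\Sigma(\eta)=\int\!d\gamma\,\big[p\ln p-\tr(\sigma_\eta\ln\sigma_\eta)\big].
\end{equation}
Using $\partial_\eta\sigma_\eta=L\sigma_\eta/2\eta$, we find that
\begin{align}
-\frac{d\Sigma}{d\eta}
&=\frac{\langle\ln\sigma_\eta,L\sigma_\eta\rangle-\langle\ln p,Lp\rangle}{2\eta}\nonumber\\
&=\int\!d\gamma\sum_{i,j}w_{ij}\,b(A_{ij}).
\end{align}
The second line follows from \eqref{dirichlet} and \eqref{bij}--\eqref{DK}. The scalar term cancels $w_0$ exactly, because $\bar\partial_mp=\sqrt\eta\,\alpha_mp$. Since $\sigma_0=\hat\rho_I$ we have $\Sigma(0)\le E$, while $\Sigma(1)\ge0$. Therefore
\begin{equation}
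\int_0^1\!d\eta\int\!d\gamma\sum_{i,j}w_{ij}\,b(A_{ij})\le E.
\label{entropy}
\end{equation}

The quantity that will control the error probability is
\begin{equation}
W(\eta)\equiv\int\!d\gamma\,\Big(w_0+\sum_{i,j}w_{ij}A_{ij}\Big).
\end{equation}
Form a measure on $(0,4)$ by placing weight $w_0\,d\gamma\,d\eta$ at $A=1$ and weight $w_{ij}\,d\gamma\,d\eta$ at $A=A_{ij}$. By \eqref{energy} its mass is at most $N$, and we add weight at $A=1$ until the mass equals $N$. Because $c_-(1)=0$ and $c_-\le b$, \eqref{entropy} shows that the mean of $c_-$ is at most $E/N$. Jensen's inequality then bounds the mean of $A$ by $A_*(E/N)$, so that
\begin{equation}
\int_0^1\!d\eta\,W(\eta)\le NA_*(E/N).
\label{Wbound}
\end{equation}

A bound on a Fisher information does not, by itself, limit an exponentially small error probability. To bridge that gap we help the receiver once more. Fix $\eta\in(x,1]$. Give the receiver $z$, a second vector $u\in\mathbb C^M$, and an idler, such that the unnormalized idler state relative to $d\gamma(z)\,d\gamma(u)$ is $\sigma_\eta(u)$ under $H_0$ and $\sigma_\eta(v)$ under $H_1$, where
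\begin{equation}
v\equiv\sqrt{x/\eta}\;z+\sqrt{1-x/\eta}\;u.
\end{equation}
Discarding $u$ leaves $\sigma_0$ under $H_0$ and $T_{x/\eta}\sigma_\eta=\sigma_x$ under $H_1$. Any lower bound for this enlarged problem is thus a lower bound on $\Pr(e)$.

The Nussbaum--Szko\l a inequality \cite{NS} states that positive matrices $\sigma,\sigma'$ with eigenpairs $(\lambda_i,|i\rangle)$ and $(\lambda'_j,|j'\rangle)$ satisfy
\begin{equation}
\tr[\sigma\Pi+\sigma'(1-\Pi)]\ge\frac12\sum_{i,j}\min(\lambda_i,\lambda'_j)|\langle i|j'\rangle|^2
\end{equation}
for every $0\le\Pi\le1$. We apply it at each $(z,u)$ and insert the Fourier representation
\begin{equation}
\min(\lambda,\lambda')=\int_{-\infty}^\infty\!\frac{d\omega}{\pi}\,
\frac{\lambda^{(1-{\rm i}\omega)/2}\,\lambda'^{(1+{\rm i}\omega)/2}}{1+\omega^2}.
\end{equation}
Let $G_\omega\equiv\sigma_\eta^{(1+{\rm i}\omega)/2}$. The average of $G_\omega(v)$ over $z$ is $T_{1-x/\eta}G_\omega(u)$, and so
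\begin{equation}
\Pr(e)\ge\frac14\int_{-\infty}^\infty\!\frac{d\omega}{\pi}\,
\frac{\langle G_\omega,(1-x/\eta)^{L/2}G_\omega\rangle}{1+\omega^2}.
\label{fourier}
\end{equation}

The benefit of the enlargement is now apparent: the numerator in \eqref{fourier} is the expectation of a convex function of $L$ in the unit vector $G_\omega$. By Jensen's inequality it is at least $(1-x/\eta)^{\langle G_\omega,LG_\omega\rangle/2}$. (Nair and Gu \cite{NairGu} take a similar step, with the photon number in the role of $L$.) Comparing derivatives shows that
\begin{equation}
\big|\lambda^{(1+{\rm i}\omega)/2}-\lambda'^{(1+{\rm i}\omega)/2}\big|^2
\le(1+\omega^2)\big(\sqrt\lambda-\sqrt{\lambda'}\big)^2.
\end{equation}
Together with \eqref{dirichlet}, \eqref{DK}, and \eqref{split} for $h_{ij}=A_{ij}$, this gives
\begin{equation}
\langle G_\omega,LG_\omega\rangle\le(1+\omega^2)\,\eta W(\eta)/2.
\end{equation}
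Because $-\eta\ln(1-x/\eta)\le x/(1-x/\eta)$, we obtain
\begin{equation}
\Pr(e)\ge\frac14\int_{-\infty}^\infty\!\frac{d\omega}{\pi}\,
\frac{e^{-(1+\omega^2)\xi_\eta}}{1+\omega^2}=\frac14\erfc\sqrt{\xi_\eta},
\label{craig}
\end{equation}
where $\xi_\eta\equiv xW(\eta)/[4(1-x/\eta)]$ and the equality is Craig's formula \cite{Craig}. It remains to choose $\eta$. We have $\int_x^1d\eta\,(1-x/\eta)=1-x+x\ln x$, so \eqref{Wbound} guarantees an $\eta\in(x,1]$ for which
\begin{equation}
\frac{W(\eta)}{1-x/\eta}\le\frac{NA_*(E/N)}{1-x+x\ln x}.
\end{equation}
With this choice \eqref{craig} becomes \eqref{main}, and the proofs of \eqref{main} and \eqref{sandwich} are complete.

Let us see what these bounds mean for a small memory. On $0\le y<1$ the function $\phi$ is convex and $1-(1+y)^{-2}$ is concave. Their tangents at $y=0.65$ give $\phi(y)\ge0.65+0.828y$ and $1-(1+y)^{-2}\le0.35+0.446y$. Hence $A-1\le0.54\,b(A)$, and $A_*(E/N)\le1+0.54E/N$. Since $0.54\ln2<3/8$, every transmitter with a $Q$-qubit memory obeys
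\begin{equation}
\Pr(e)\ge\frac14\erfc\!\left(\sqrt{\frac{\kappa\,(N+3Q/8)}{4N_B(1-x+x\ln x)}}\,\right).
\label{qubits}
\end{equation}
In the other direction, $N_S=1/24$ gives $A'=25/9$ and $s=\ln25+24\ln(25/24)<4.2$. For $Q\le6N$ our laser-plus-SPDC transmitter then achieves a gain of at least $1+0.29\,Q/N$. In this range a stored qubit is worth between $0.29$ and $0.375$ of a transmitted photon.

For larger gains the lower bound has a closed form. At $A=25/9$ we have $(A-1)\,db/dA>3.4>b$, so this point lies beyond the point of tangency, and $c_-=b$ for all $A\ge25/9$. Setting $A=4(1-\epsilon)$ in \eqref{b} and \eqref{sandwich}, we find that
\begin{equation}
2\ln(2/\epsilon)-o(1)\le c\le2\ln(2/\epsilon)+1+o(1)
\end{equation}
as $\epsilon\to0$. No finite memory per photon delivers the full 6\,dB, and compressed SPDC approaches that limit with asymptotically minimal memory. Table~\ref{tab} lists some intermediate values.

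\begin{table}[t]
\caption{Qubits per transmitted photon that are necessary for every transmitter, and sufficient for the laser-plus-SPDC transmitter, to reach gain $A$. The entries are values of \eqref{b}, \eqref{s}, \eqref{cplus}, and the bound $c_-\ge(A-1)/0.54$, divided by $\ln2$ and rounded outward.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Gain $A$ & Necessary & Sufficient & $N_S$ used\\ \hline
2 (3.0\,dB) & 2.67 & 3.41 & 1/24\\
25/9 (4.4\,dB) & 4.83 & 6.06 & 1/24\\
3.24 (5.1\,dB) & 6.41 & 7.78 & 1/80\\
3.61 (5.6\,dB) & 8.51 & 9.94 & 1/360
\end{tabular}
\end{ruledtabular}
\end{table}

The bound is already effective for the example of \cite{Tan}, in which $\kappa=0.01$ and $N_B=20$, so that $1-x+x\ln x>0.995$. The Nair--Gu bound, $\Pr(e)\ge(1-t)^N/4$, permits an exponent of $3.81\,\xi_0$ whatever the memory. With one qubit per photon, \eqref{qubits} permits only $1.39\,\xi_0$. With $N=4\times10^4$ and $N_S=0.01$, \eqref{upper} shows that SPDC achieves $\Pr(e)<10^{-6}$. By \eqref{qubits}, any transmitter of that energy needs more than $10^5$ qubits to do the same.

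Asymmetric detection admits an exact answer. Let $\hat\rho^{(0)}$ and $\hat\rho^{(1)}$ be the return-idler states under the two hypotheses, and let $D$ be the relative entropy. We will show, for all $0<\kappa<1$, $N_B>0$, $N>0$ and $E\ge0$, that the supremum over $(N,E)$ probes is
\begin{equation}
\sup D(\hat\rho^{(1)}\|\hat\rho^{(0)})
=\kappa N\ln\!\Big(1+\frac1{N_B}\Big)+\frac{\kappa E}{N_B+1}.
\label{stein}
\end{equation}
When $N$ and $E$ grow in proportion and the miss probability $P_M$ is required to vanish, \eqref{stein} is the optimal exponent of the false-alarm probability $P_F$. Achievability follows from the quantum Stein lemma \cite{Stein} applied to repetitions of a nearly optimal probe. The converse follows from the data-processing bound $(1-P_M)\ln(1/P_F)\le D+\ln2$. At $E=0$ we recover the no-memory theorem of \cite{DPB}. As $N_B\to\infty$, one nat of entanglement becomes worth exactly one photon.

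For the upper bound in \eqref{stein}, joint convexity of $D$ lets us take a pure probe with $N$ photons and idler entropy $E$. Since $\hat\rho^{(0)}=\hat\tau_{N_B}^{\otimes M}\otimes\hat\rho_I$, we have, as in \cite{DPB},
\begin{equation}
D=Mg(N_B)-S(R|I)+\kappa N\ln(1+1/N_B),
\label{D}
\end{equation}
where $S(R|I)$ is the conditional von Neumann entropy under $H_1$. The $H_1$ channel can be realized in two steps. A quantum-limited amplifier of gain $N_B+1$ produces a beam $C$. A beam splitter of transmissivity $t$ then mixes $C$ with an independent beam in the state $\hat\tau_{N_B}^{\otimes M}$. The conditional entropy power inequality \cite{EPI} holds for finite-energy beam-splitter inputs that are conditionally independent given a finite-entropy memory. Here it reads
\begin{equation}
e^{S(R|I)/M}\ge t\,e^{S(C|I)/M}+(1-t)\,e^{g(N_B)},
\end{equation}
and it implies that $S(R|I)\ge tS(C|I)+(1-t)Mg(N_B)$.

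Now $S(C|I)=S(CI)-E$, and $S(CI)$ is the entropy of the amplifier's environment. By concavity this is at least its infimum over pure signal inputs, for which the environment and the output have equal entropies. The minimum output entropy of $M$ such amplifiers is $Mg(N_B)$ \cite{MOE}. Thus $S(R|I)\ge Mg(N_B)-tE$, and \eqref{D} gives the upper bound.

To approach it, use $M$ SPDC mode pairs with $Mg(N_S)=E$, and put the remaining $N-MN_S$ photons in a laser pulse. As $M\to\infty$ we have $N_S\to0$ and $MN_S\to0$, so the laser's relative entropy tends to the first term in \eqref{stein}. Under $H_1$, the symplectic spectrum found in \cite{Tan} shows that each return-idler pair is unitarily equivalent to $\hat\tau_{n_1}\otimes\hat\tau_{n_2}$, with $n_1=N_B+O(N_S)$ and $n_2=(1-t)N_S+O(N_S^2)$. By \eqref{D}, each pair contributes
\begin{equation}
g(N_S)-g(n_2)+O(N_S)=t\,g(N_S)+O(N_S).
\end{equation}
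The total from the pairs tends to $tE$, which proves \eqref{stein}.

It may seem surprising that the memory must scale with the number of photons transmitted, when only a tiny fraction of them return. Inequality \eqref{entropy} supplies the reason. Imagine dividing the signal into $1/x$ equal portions with beam splitters. The receiver effectively sees one portion, but the idler is equally correlated with all of them. Any correlation that improves on a laser would also lower the idler's entropy if that portion were heterodyned. The idler must therefore begin with enough entropy to pay for every portion, including those that are lost.

Two questions remain open. We have not closed the gap between $c_-$ and $c_+$, so in symmetric detection a non-Gaussian probe might still save up to one quarter of the memory used by our Gaussian transmitter. Also, like \cite{Tan} and \cite{NairGu}, we have assumed that the whole probe is sent before its return is processed, which excludes feedback and the reuse of memory over many round trips. Within that setting, the advantage of quantum illumination has a price that no choice of transmitter state avoids: a 3\,dB gain costs about three stored qubits for every photon sent, and the cost diverges logarithmically as the gain approaches 6\,dB.

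\end{document}
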